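# The classification of marked noncommutative cubic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdelgadir, Okawa and Ueda showed that the moduli space of marked noncommutative cubic surfaces is birational to a moduli space of genus one curves with line bundles. We replace this birational statement by a complete classification. A potential defines an Artin–Schelter regular algebra exactly when it satisfies an explicit rank inequality. The algebra is then noetherian, and otherwise it has exponential growth. The birational map is the restriction, to an explicit open substack, of the blow-up along the closure of the commutative locus, and this closure is smooth.

## 1. Introduction

### 1.1 Setting

The field $\Bbbk$ is algebraically closed of characteristic $0$. The indices $i,j,k$ run over $\{1,2,3\}$, and paths are composed from left to right.

The quiver $\tilde Q$ has three cyclically arranged triples of vertices and $27$ arrows $a_{ij},b_{jk},c_{ki}$. For $t=(t_{ijk})\in\mathbb A^{27}$, let $J(t)$ be the Jacobi algebra of the potential
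$$\sum t_{ijk}\,a_{ij}b_{jk}c_{ki},$$
graded by path length. The torus $G=\mathbb G_m^{27}$ rescaling the arrows acts by $t_{ijk}\mapsto\alpha_{ij}\beta_{jk}\gamma_{ki}t_{ijk}$. The compact moduli schemes $\overline M_\chi$ of [AOU] are the GIT quotients for this action.

Define $t^n$ for $n\in\mathbb Z$ by $t^0=t$ and $t^{n+1}_{jki}=t^n_{ijk}$. The unrolled algebra $A(t)$ has vertices $v=(i,n)$, arrows $a^n_{ij}\colon(i,n)\to(j,n+1)$, and relations $\sum_jt^n_{ijk}a^n_{ij}a^{n+1}_{jk}=0$. We call $n$ the *level* of $v$ and put $v+3=(i,n+3)$.

Following [AOU], a connected positively graded algebra $A$ on these vertices is *AS-regular of type $\tilde Q$* if it has polynomial growth and finite global dimension, satisfies the Gorenstein condition $\sum_{p,w}\dim\operatorname{Ext}^p(S_v,e_wA)=1$, and each simple module $S_v$ of level $n$ has a minimal resolution
$$0\to e_{v+3}A\to\bigoplus_ke_{k,n+2}A\to\bigoplus_je_{j,n+1}A\to e_vA\to S_v\to0.\tag{1}$$
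These algebras are the coordinate rings of marked noncommutative cubic surfaces.

An *admissible decuple* is a smooth genus one curve with line bundles $L_{i,n}$ of degree $n$, for $n=0,1,2$, such that bundles of the same level are pairwise non-isomorphic. We use the freedom of a common twist to normalize $L_{1,0}=\mathcal O$. Let $\mathcal E$ be the stack of admissible decuples.

### 1.2 Previous results

We use two constructions from [AOU].

* **(F1)** An admissible decuple gives an AS-regular algebra of type $\tilde Q$. Its relations from level $0$ to level $2$ are the relations among the morphisms between the $L_v$ ([AOU, §7], based on [OU1]). This defines $\mathscr A\colon\mathcal E\to[\mathbb A^{27}/G]$.
* **(F2)** The same holds for the three-block collection of nine line bundles $E_v$ on a marked smooth cubic surface, and in this case all $t_{ijk}$ are nonzero ([AOU, §§4, 8]).

The main theorem of [AOU] says that $\mathscr A$ is birational. Its second theorem embeds the moduli space of marked cubic surfaces in the open torus of $\overline M_\chi$, and the authors ask for a description of the closure.

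The strongest later result I know is that of Okawa and Ueda [OU2], who extend birationality to all del Pezzo types. These theorems concern a general potential. They do not determine which potentials are regular, or where the birational maps are isomorphisms.

Complete classifications are known for noncommutative planes [ATV, BP] and quadrics [V2]. Van den Bergh [V1] and Rains [Ra] construct noncommutative rational surfaces starting from geometric data rather than from potentials.

### 1.3 New results

Write $\circ$ for the entrywise product of matrices, and let $T^n_k=(t^n_{ijk})_{ij}$ be the *slices* of $t$. The *term rank* $\rho(X)$ of a matrix is the largest number of nonzero entries lying in distinct rows and columns.

**Definition.** The tensor $t$ is *nondegenerate at level $n$* if
$$\sum_k\operatorname{rank}(T^n_k\circ X)\ \ge\ 2\rho(X)\quad\text{for every }3\times3\text{ matrix }X.\tag{2}$$
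It is *nondegenerate* if this holds for $n=0,1,2$, and hence for all $n$.

**Theorem A.** *The following are equivalent.*

1. *$t$ is nondegenerate.*
2. *None of the following holds, even after permuting the three index positions and the values of each index:*
   * **(D1)** $t_{111}=t_{112}=0$.
   * **(D2)** *The $t_{ijk}$ with $i,j\le2$ are nonzero, and $t_{11k}t_{22k}/(t_{12k}t_{21k})$ is independent of $k$.*
   * **(D3)** *The $t_{ij1}$ are nonzero, and $\det(t_{ij2}/t_{ij1})=\det(t_{ij3}/t_{ij1})=0$.*
3. *$A(t)$ is AS-regular of type $\tilde Q$.*
4. *$J(t)$ is $3$-Calabi–Yau.*
5. *$J(t)$ is noetherian.*
6. *$J(t)$ has subexponential growth.*

*The set $U$ of such $t$ is open. Its complement has $117$ irreducible components, all of codimension $2$. The AS-regular algebras of type $\tilde Q$, up to isomorphisms fixing the vertices, correspond bijectively to the $G$-orbits in $U$.*

Let $p_k\in\Bbbk^6$ be the vector of the six products $\prod_it_{i\sigma(i)k}$, $\sigma\in S_3$. Let $U_c\subset U$ be the subscheme defined by $p_1\wedge p_2\wedge p_3=0$.

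**Theorem B.** *The scheme $U_c$ is smooth and irreducible of codimension $4$. Each $t\in U_c$ determines a normal cubic surface, which is smooth if and only if all $t_{ijk}\neq0$. The points of $U_c$ with all $t_{ijk}\ne0$ are exactly the potentials of marked smooth cubic surfaces. Thus $U_c$ is the closure of the commutative locus in $U$.*

**Theorem C.** *The blow-up $\tilde U=\operatorname{Bl}_{U_c}U$ carries a family of plane cubics. Let $\tilde U^{sm}$ be the open set over which this family is smooth. There is an isomorphism of stacks*
$$\mathcal E\cong[\tilde U^{sm}/G]$$
*under which $\mathscr A$ is the blow-down. The exceptional divisor consists of the decuples for which $\mathfrak q=\bigotimes_i(L_{i,0}\otimes L_{i,1}^{-2}\otimes L_{i,2})$ is trivial.*

*The complement of this divisor maps isomorphically onto $[\{\Delta\ne0\}/G]$, where $\Delta$ is an explicit semi-invariant of degree $108$ on $\mathbb A^{27}$. If $\chi$ is the weight of $\Delta$, the geometric quotient $\{\Delta\neq0\}/G$ is an affine open subset of $\overline M_\chi$.*

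These theorems concern the type $\tilde Q$ of [AOU]. I do not classify the other types of [OU2], or describe the closure of the commutative locus outside $U$.

Condition (2) is modelled on nondegeneracy in [ATV]. The passage from a curve to the algebra in §3 follows the strategy of [ATV] and [AV], with a stack in place of their curve. The analogous contraction for noncommutative planes appears in [AOU2].

## 2. Preliminaries

The opposite algebra of $A(t)$ is $A(t^*)$, where $t^*_{ijk}=t_{kji}$. The slices of $t^*$ are the transposes of those of $t$. So every statement below has a *mirror* statement, with levels reversed and rows and columns exchanged.

**Proposition 2.1.** *Every AS-regular algebra $A$ of type $\tilde Q$ is isomorphic to $A(t)$, where $t$ gives its relations from level $0$ to level $2$. The orbit $Gt$ determines, and is determined by, the isomorphism class of $A$.*

*Proof.* By (1), $A$ has generators $a^n_{ij}$ and nonzero defining relations $r^n_{ik}=\sum_js^n_{ijk}a^n_{ij}a^{n+1}_{jk}$. For $v=(i,n)$, the leftmost map in (1) has entries $\nu_{ki}a^{n+2}_{ki}$ with $\nu_{ki}\in\Bbbk$.

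By the Gorenstein condition, the dual of (1) is a minimal resolution of the left simple module at $v+3$. Hence all $\nu_{ki}\neq0$, and for each $j$ some $s^n_{ijk}\ne0$. Since (1) is a complex, $\sum_ks^n_{ijk}\nu_{ki}a^{n+1}_{jk}a^{n+2}_{ki}$ is therefore a nonzero multiple of $r^{n+1}_{ji}$. That is,
$$s^{n+1}_{jki}=\mu_{ij}\nu_{ki}s^n_{ijk}\qquad\text{with }\mu_{ij}\nu_{ki}\ne0.$$

For $n=0,1,\dots$ in turn, rescale $r^{n+1}$ and $a^{n+2}$ to remove these factors. For $n=-1,-2,\dots$, rescale $r^n$ and $a^n$ instead. This gives $A\cong A(s^0)$. The last assertion holds because an isomorphism fixing the vertices can only rescale arrows and relations. ∎

### The Perazzo cubic

Call a $3\times3$ matrix *semistable* if its term rank is $3$. Call it *stable* if each row and each column contains at most one zero. Two matrices are *equivalent* if they differ by the torus $\mathsf T$ of row and column scalings. The six permutation monomials are
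$$\begin{aligned}x_1&=X_{11}X_{22}X_{33},&x_2&=X_{12}X_{23}X_{31},&x_3&=X_{13}X_{21}X_{32},\\y_1&=X_{11}X_{23}X_{32},&y_2&=X_{12}X_{21}X_{33},&y_3&=X_{13}X_{22}X_{31}.\end{aligned}$$

The Birkhoff–König theorem says that a nonnegative integer matrix with all row and column sums equal is a sum of permutation matrices. So these monomials define a GIT quotient by $\mathsf T$:
$$\pi\colon\mathrm{Mat}^{ss}\to P=\{F=0\}\subset\mathbb P^5,\qquad F=x_1x_2x_3-y_1y_2y_3.$$
This is the classical Perazzo cubic (compare [SB]).

The singular locus of $P$ consists of the nine lines on which at most one $x_a$ and at most one $y_b$ are nonzero. By inspection, $\pi^{-1}(P^{sm})$ is the set of stable matrices. It is a principal bundle over $P^{sm}$ for the five-dimensional effective quotient of $\mathsf T$.

For the pairing $\sum x_ax'_a-\sum y_by_b'$ on $\Bbbk^6$, with $\pi$ lifted to $\Bbbk^6$ by the formulas above,
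$$\langle\pi(T),\pi(X)\rangle=\det(T\circ X).$$

For each stable $T$ there is a semistable $T^\dagger$ with $\operatorname{rank}(T\circ T^\dagger)\le1$. To see this, permute the zeros of $T$ to the start of the diagonal.

* If there are no zeros, take the entrywise inverse of $T$.
* If there is one zero, take the block sum of $(1)$ and the entrywise inverse of the complementary $2\times2$ block.
* Otherwise, take the identity matrix.

The function $\det(-\circ T^\dagger)$ vanishes to second order at $T$. Therefore
$$\pi(T^\dagger)^\perp\text{ is the tangent hyperplane of }P\text{ at }\pi(T).\tag{3}$$

### Compatible matrices

Condition (2) has an equivalent block form. For every $r\times r$ block $I\times I'$ and every matrix $Z$ on it of term rank $r$,
$$\sum_k\operatorname{corank}\big(T^n_k|_{I\times I'}\circ Z\big)\le r.\tag{2$'$}$$

Call matrices $X,X'$ *compatible* at levels $n,n+1$ if $\sum_jt^n_{ijk}X_{ij}X'_{jk}=0$ for all $i,k$. This says that column $k$ of $X'$ lies in the kernel of $T^n_k\circ X$ for each $k$. Equivalently, row $i$ of $X$ lies in the left kernel of $T^{n+1}_i\circ X'$ for each $i$.

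**Lemma 2.2.** *Let $X,X'$ be compatible at levels $n,n+1$, and suppose $X'$ has no zero column.*

(a) *If $t$ is nondegenerate at level $n$ and $X$ is semistable, then $X'$ is semistable.*

(b) *If $t$ is nondegenerate at level $n+1$ and $X$ is stable, then $X'$ is stable.*

*Proof.* (a) Suppose not. By Hall's theorem, some $r+1$ columns of $X'$ are supported in a set $I'$ of $r$ rows, with $r\in\{1,2\}$. Choose $I$ so that $Z=X|_{I\times I'}$ is square of term rank $r$. These columns show that $r+1$ of the matrices $T^n_k|_{I\times I'}\circ Z$ are singular. This contradicts (2′).

(b) Suppose not. Then $X'$ has a column with exactly one nonzero entry, or two columns with the same two-element support. In either case, $r\le2$ columns are supported in a set $I'$ of $r$ rows, and they form a block $Z$ with no zero entry.

Since $X$ is stable, at least $r+1$ of its rows have nonzero restriction to $I'$. These restrictions are left kernel vectors for the corresponding blocks $T^{n+1}_i\circ Z$. This contradicts (2′). ∎

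## 3. Nondegenerate potentials are regular and noetherian

In this section $t$ is nondegenerate and $A=A(t)$.

### 3.1 A sequence of line bundles

Let $\Lambda_n\subset\mathbb P^5$ be cut out by the three linear forms $\lambda_k=\det(T^n_k\circ X)$, and put $Y_n=\Lambda_n\cap P$. By (2′) with $r=1$ at all three levels, every slice is stable. Put $p_k=\pi(T_k^n)$, and let $\Sigma_n=\Lambda_n^\perp$ be the span of these three points.

**Lemma 3.1.**

(a) *If $X$ is semistable and $\pi(X)\in Y_n$, then each $T^n_k\circ X$ has rank $2$.*

(b) *The $p_k$ are distinct, and $\Sigma_n$ is not contained in the tangent hyperplane of $P$ at any $p_k$.*

(c) *$Y_n$ is a plane cubic curve or a cubic surface.*

*Proof.* Part (a) is immediate from (2).

If $p_1=p_2$, then $T_1^n$ and $T^n_2$ are equivalent, and $X=(T^n_1)^\dagger$ violates (2). By (a), $\pi((T^n_k)^\dagger)\notin\Lambda_n$. Together with (3), this proves (b).

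So $\Lambda_n$ has dimension $2$ or $3$. Suppose $\Lambda_n\subset P$. Unique factorization of $x_1x_2x_3=y_1y_2y_3$ on $\Lambda_n$ leaves two cases.

* Some $x_a$ and some $y_b$ vanish on $\Lambda_n$. Then $\Sigma_n$ contains a singular line of $P$. Since the $p_k$ are smooth points, $\Sigma_n$ is a plane. By (b), $\Sigma_n\cap P$ is twice that line plus a residual line. All $p_k$ lie on the residual line, yet they span the plane, a contradiction.
* After reindexing, $y_a=c_ax_a$ on $\Lambda_n$ with $c_1c_2c_3=1$. Then $\Sigma_n=\{x_a=c_ay_a\}\subset P$, contradicting (b). ∎

Put $\mathcal Y_n=[\pi^{-1}(Y_n)/\mathsf T]$. This stack classifies six line bundles $L_{i,n},L_{j,n+1}$ with a pointwise semistable matrix $X$ of maps $L_{i,n}\to L_{j,n+1}$, subject to $\det(T^n_k\circ X)=0$ for all $k$.

We also write $\pi\colon\mathcal Y_n\to Y_n$. The functor $\pi_*$ takes torus invariants. It is therefore exact, preserves coherence, and commutes with base change.

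**Lemma 3.2.** *There are natural isomorphisms $\mathcal Y_n\cong\mathcal Y_{n+1}$. Under them, $\mathcal Y_0$ carries line bundles $L_v$ for all vertices $v$, maps $a^n_{ij}$ satisfying the relations of $A$, and locally split exact sequences*
$$0\to L_{k,n-1}\xrightarrow{a^{n-1}_{ki}}\bigoplus_iL_{i,n}\xrightarrow{t^n_{ijk}a^n_{ij}}\bigoplus_jL_{j,n+1}\xrightarrow{a^{n+1}_{jk}}L_{k,n+2}\to0.\tag{4}$$

*Proof.* Let $\Gamma$ be the stack of line bundles at levels $n,n+1,n+2$ with two compatible, pointwise semistable matrices $X,X'$. The columns of $X'$ vanish nowhere. Hence the determinants $\det(T_k^n\circ X)$ vanish, and we get $\Gamma\to\mathcal Y_n$.

Conversely, on $\mathcal Y_n$ the map $T^n_k\circ X$ has zero determinant and has rank $2$ at every point. Its cokernel is thus a line bundle. This cokernel is the only possible choice of $L_{k,n+2}$, and it determines $X'$. The matrix $X'$ is semistable by Lemma 2.2(a). So $\Gamma\cong\mathcal Y_n$.

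The mirror argument gives $\Gamma\cong\mathcal Y_{n+1}$. The two arguments also identify the cokernel and the kernel in (4). ∎

Passing to quotients gives $Y_n\cong Y_{n+1}$. If these are curves, put $C=Y_0$. If they are surfaces, the isomorphisms are linear, because $\mathcal O(1)=\omega^{-1}$. In that case let $C\subset Y_0$ be any one-dimensional plane section.

In both cases, for every $n$ the curve $C$ is identified with a plane section $\Pi_n\cap P$, with hyperplane bundle $\mathcal N_n$. It may be reducible or nonreduced. For the rest of §3, all sheaves are restricted to $\mathcal C=\pi^{-1}(C)$. This stack has cohomological dimension $1$.

### 3.2 Cohomology

**Lemma 3.3.** *Let $m$ be the level of $w$ minus the level of $v$, and put $L=L_v^{-1}L_w$.*

(a) *If $m=-1$, then $H^0(L)=0$, and the arrow $w\to v$ induces $H^1(L)\cong H^1(\mathcal O)=\Bbbk$.*

(b) *If $m=0$, then $h^0(L)=h^1(L)=\delta_{vw}$.*

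(c) *If $m=1$, the arrow $v\to w$ is a basis of $H^0(L)$. If $m\ge1$, then $H^1(L)=0$.*

*Proof.* For $v=w$ this is the cohomology of a plane cubic.

In the other cases with $|m|\le1$, the sheaf $\pi_*L$ is the restriction to a plane $\Pi=\Pi_n$ of the sheaf of a graded module $M$ over $\Bbbk[x,y]/(F)$. The module $M$ is spanned by the monomials in the $X_{ij}$ whose row and column degrees differ from a constant by the weight of $L$.

In each case we give generators of $M$ and a square matrix of relations with determinant $\pm F$. The cokernel of such a matrix has projective dimension one over $\Bbbk[x,y]$, so it is torsion-free of rank one over $\Bbbk[x,y]/(F)$. It therefore equals its nonzero torsion-free quotient $M$. The resulting resolution stays exact on $\Pi$, because $F|_\Pi\ne0$.

*Case $m=-1$.* Up to symmetry, multiplication by $X_{11}$ identifies $M$ with the ideal $(x_1,y_1)$, by Birkhoff–König. The generators $u=x_1$ and $u'=y_1$ satisfy $y_1u=x_1u'$ and $x_2x_3u=y_2y_3u'$. This gives
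$$0\to\mathcal O_\Pi(-2)\oplus\mathcal O_\Pi(-3)\to\mathcal O_\Pi(-1)^2\to\pi_*L\to0.$$
Hence $h^0=0$ and $h^1=1$. The cokernel of $\pi_*L\to\mathcal O_C$ is the structure sheaf of the linear space $\Pi\cap\{x_1=y_1=0\}$, which has no $H^1$. Since $H^1$ is right exact on a curve, (a) follows.

*Case $m=0$, $v\neq w$.* Up to symmetry, the row degrees are $(d+1,d-1,d)$ and the column degrees are $(d,d,d)$. The module is generated by the three monomials $u_j=X_{3j}\prod_{j'\ne j}X_{1j'}$. To see this, move one factor of a monomial from row 1 to row 2, apply Birkhoff–König, and move the factor back. The relations $y_ju_j=x_{j+1}u_{j+1}$, with indices modulo 3, give
$$0\to\mathcal O_\Pi(-2)^3\to\mathcal O_\Pi(-1)^3\to\pi_*L\to0.$$
This proves (b).

*Case $m=1$.* Up to symmetry, both degree vectors are $(d+1,d,d)$. Such a monomial is divisible by $u=X_{11}$ or by $u'=X_{12}X_{13}X_{21}X_{31}$. The relations $x_2x_3u=y_1u'$ and $y_2y_3u=x_1u'$ give
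$$0\to\mathcal O_\Pi(-2)^2\to\mathcal O_\Pi\oplus\mathcal O_\Pi(-1)\to\pi_*L\to0.$$
This proves (c) for $m=1$. The vanishing for $m>1$ follows by induction from the surjection in (4). ∎

### 3.3 Regularity

**Proposition 3.4.** *$A$ is AS-regular of type $\tilde Q$, and $J(t)$ is $3$-Calabi–Yau.*

*Proof.* For a right $A$-module $M$ and $w=(k,n+2)$, the matrices in (4) define a complex
$$K(M)_w\colon\quad M_{k,n-1}\to\bigoplus_iM_{i,n}\to\bigoplus_jM_{j,n+1}\to M_w$$
in homological degrees $3,2,1,0$. Put $H_p(M)=\bigoplus_wH_p(K(M)_w)$. The functor $K$ is exact, and $H_0(M)=M/MA_{>0}$. The presentation of $A$ gives $H_1(e_vA)=0$.

Fix $v$. Define a module $R$ by $R_w=H^0(\mathcal C,L_v^{-1}L_w)$ when the level difference $m$ is nonnegative, and $R_w=0$ otherwise. We claim that
$$H_0(R)=\Bbbk\text{ at }v,\qquad H_1(R)=\Bbbk\text{ at }v+3,\qquad H_2(R)=H_3(R)=0.\tag{5}$$

For $m\le1$ this follows directly from Lemma 3.3. For $m\ge2$, let $F_3\to F_2\to F_1\to F_0$ be (4) tensored with $L_v^{-1}$, so that $K(R)_w=H^0(F_\bullet)$. Split it into two short exact sequences, and let $\psi\colon H^1(F_3)\to H^1(F_2)$ be the induced map. We obtain
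$$H_3=H_2=0,\qquad H_1=\ker\psi,\qquad H_0\subset\operatorname{coker}\psi.$$
For $m=2$, the map $\psi$ is bijective by Lemma 3.3(a),(b). For $m\ge3$, its target is zero, and its source is zero unless $w=v+3$, when it is $\Bbbk$. This proves (5).

By (5) and graded Nakayama, $e_vA\to R$ is surjective. Let $N$ be its kernel. The long exact sequence gives $H_0(N)=\Bbbk$ at $v+3$ and $H_1(N)=0$. So $N=g_vA$ for some $g_v\in e_vAe_{v+3}$. The kernel of $e_{v+3}A\to N$ then has $H_0=0$, so it vanishes. We obtain an exact sequence
$$0\to e_{v+3}A\xrightarrow{g_v}e_vA\to R\to0.\tag{6}$$

For $p=2,3$, the map $H_p(e_{v+3}A)\to H_p(e_vA)$ is now surjective. For fixed $w$ we have $K(e_{v+3l}A)_w=0$ when $l\gg0$. Hence $H_p(e_vA)=0$ for all $p>0$ and all $v$.

Thus $K(A)_w$ is a projective resolution of the left simple module at $w$. The mirror statement gives (1). These two families of resolutions are dual to each other, which gives the Gorenstein condition. By (1), the Hilbert series of $e_vA$ is $(1-s)^{-3}$, so the growth is polynomial.

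Finally, the standard self-dual bimodule complex of a Jacobi algebra [Gi, Bo] reduces to these resolutions after tensoring with the simple modules. It is therefore exact, by graded Nakayama. So $J(t)$ is $3$-Calabi–Yau, and the global dimension is $3$. ∎

### 3.4 The noetherian property

**Proposition 3.5.** *$J(t)$ is noetherian.*

*Proof.* Taking determinants in (4) gives $L_{k,n+2}\cong L_{k,n-1}\otimes\pi^*\mathcal N_n$. Each $\mathcal N_n$ has degree between $1$ and $3$ on each component of $C_{red}$. So a product of $l$ such bundles is $\mathcal N_0^{\lfloor l/3\rfloor}$ times a nef bundle.

Fujita's theorem [Fu] says that the higher cohomology of a coherent sheaf on a projective scheme vanishes after twisting by a large power of an ample bundle, uniformly in an additional nef twist. Hence $H^1(\mathcal K\otimes L_w)=0$ for every coherent $\mathcal K$ on $\mathcal C$ and all $w$ of large level.

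Let $N\subset R$ be a submodule. Its elements are maps $L_w^{-1}\to L_v^{-1}$. Let $\mathcal F$ be the sum of their images. Finitely many elements $s_l\in N_{w_l}$ give a surjection $\bigoplus_lL_{w_l}^{-1}\to\mathcal F$. Applying the vanishing to its kernel shows that
$$\bigoplus_lH^0(L_{w_l}^{-1}L_w)\to H^0(\mathcal F\otimes L_w)\supset N_w$$
is surjective in large levels. By (6), the $s_l$ generate $N$ in those levels. So $R$ is noetherian.

Let $\mathfrak g$ be the kernel of $A\to\bigoplus_{v,w} H^0(L_v^{-1}L_w)$. By (6) and its mirror statement, the $g_v$ generate $\mathfrak g$ freely on either side. Thus $g=(g_v)$ is a normal family: $ag=g\tau(a)$ for an automorphism $\tau$ of $A$.

We now argue as in [ATV, §8]. Suppose $e_vA$ is not noetherian. Choose $N\subset e_vA$ maximal among the submodules that are not finitely generated. Then $e_vA/N$ is noetherian. The map $N/Ng\to R$ has finitely generated image. Its kernel is the image, under multiplication by $g$, of the submodule of $e_vA/N$ killed by $g$. So the kernel is finitely generated too. By Nakayama $N$ is finitely generated, a contradiction.

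Thus $J(t)$ is graded noetherian on the right, and by symmetry on the left. An $\mathbb N$-graded ring with this property is noetherian. ∎

## 4. Degenerate potentials have exponential growth

The conditions (D1), (D2), (D3) and their permutations define $81+27+9=117$ irreducible locally closed sets of codimension $2$. We call them the *basic sets*.

A point of a basic set of type (D$r$) violates (2′) for an $r\times r$ matrix $Z$ with no zero entry. For (D1), take $Z=(1)$. For (D2) and (D3), take the entrywise inverse of the relevant block of $T^0_1$. The level of this violation, modulo $3$, is the *level* of the basic set.

**Lemma 4.1.**

(a) *Every degenerate $t$ lies in a basic set.*

(b) *The basic sets have distinct closures.*

(c) *A general point of a basic set is nondegenerate at the other two levels.*

*Proof.* Consider a violation $Z$ of (2′) at a given level, with $r$ minimal. Write $T_k$ for the corresponding blocks of the slices. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. So $Z$ cannot be permuted into block triangular form. Hence $Z$ has no zero entry if $r\le2$, and $Z$ is stable if $r=3$.

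(a) Assume no condition of type (D1) holds. Then all slices are stable and $r\ge2$. No $T_k\circ Z$ has a zero row or column. So if $T_k\circ Z$ has rank at most one, it has rank one and no zero entry.

For $r=2$ this gives (D2). For $r=3$, some $T_k\circ Z$ has rank one, say for $k=1$. If the other two are singular, we have (D3). Otherwise a second one has rank one, say for $k=2$. Then $t^n_{i11}t^n_{i22}/(t^n_{i12}t^n_{i21})$ is independent of $i$, which is a condition of type (D2).

(b) The sets of type (D1) are distinct coordinate subspaces. All the others meet the torus $\mathbb G_m^{27}$.

Call a $2\times2\times2$ subarray *flat* if two opposite faces have the same cross-ratio. This does not depend on the chosen pair of faces. A general point of type (D2) has exactly three flat subarrays, and they determine its basic set.

For type (D3), we may rescale $T_1$ to be the all-ones matrix. Then $T_2,T_3$ are independent general singular matrices, so there is no flat subarray.

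The three sets of type (D3) at level $0$ have distinct closures. Indeed, take $T_1$ all ones and $T_2=T_3=(i+j)$. This point satisfies (D3), while the Cauchy determinant $\det(t_{ij1}/t_{ij2})$ is nonzero. Permuting the values of $k$ permutes these three sets transitively, but fixes each set of type (D3) at another level. So sets at different levels have distinct closures too.

(c) Fix lower bounds $c_k$ for the three coranks, with $\sum c_k=r+1$. The patterns $(1,1,0)$, $(1,1,1)$ and $(2,1,1)$, with $Z$ free of zeros, give irreducible sets of tensors in which a basic set of the given level is dense. We check that all other cases have codimension at least $3$.

For $r=2$, the pattern $(2,1,0)$ imposes five conditions on $t$, and $Z$ has one parameter up to equivalence.

For $r=3$, suppose $Z$ has $z\le3$ zeros, and hence $4-z$ parameters. Corank at least $1$ imposes one condition, and corank $3$ imposes $9-z$. Corank at least $2$ imposes four conditions if $z=0$. If $z>0$ it imposes at least $5-z$, because matrices of rank at most one with a prescribed zero form a set of dimension four. After subtracting $4-z$, each of the patterns $(2,2,0)$, $(3,1,0)$, and $(2,1,1)$ with $z>0$ has codimension at least $3$.

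So, outside codimension $3$, degeneracy at a given level occurs only on closures of basic sets of that level. Now (c) follows from (b). ∎

**Proposition 4.2.** *If $t$ lies in the closure of a basic set, then $\dim J(t)_{6m}\ge2^m$ for all $m$.*

*Proof.* The function $\dim J(t)_{6m}$ is upper semicontinuous. So we may take $t$ general in a basic set, which we may assume has level $0$. Then $t$ is nondegenerate at levels $1$ and $2$ modulo $3$, and some slice $T^0_k$ has no zero entry.

Let $Z$ be a violation of (2′) with no zero entry on its $r\times r$ block, extended by zero to a $3\times3$ matrix. We shall construct many compatible sequences that return from $Z$ to $Z$ in six steps.

*Step 1: a dichotomy.* Let $X',X''$ be compatible at levels $1,2$ modulo $3$. We claim that there is a diagonal matrix $D$ satisfying one of the following:

* (i) $ZD\ne0$, and $ZD,X'$ are compatible.
* (ii) $DZ\neq0$, and $X'',DZ$ are compatible.

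On the block, choose rank factorizations $t_{ijk}Z_{ij}=\sum_\alpha v^k_{i\alpha}w^k_{\alpha j}$. There are at most $2r-1$ pairs $(k,\alpha)$. Put
$$V_{i,(k,\alpha)}=X''_{ki}v^k_{i\alpha},\qquad W_{(k,\alpha),j}=w^k_{\alpha j}X'_{jk}.$$
Then $(VW)_{ij}=Z_{ij}\sum_kt_{ijk}X'_{jk}X''_{ki}=0$. Therefore $\operatorname{rank}V+\operatorname{rank}W\le2r-1$. So there is a nonzero $s\in\Bbbk^r$ with $Ws=0$ or $sV=0$. Taking $D=\operatorname{diag}(s)$, extended by zero, gives (i) or (ii) respectively.

*Step 2: closed sequences.* The linear section $Y_0=P\cap\{\lambda_1=\lambda_2=\lambda_3=0\}$ has positive dimension. It contains no singular line of $P$, because some $\lambda_k$ has all coefficients nonzero. Thus there are infinitely many inequivalent stable matrices $X_3$ with $\pi(X_3)\in Y_0$. Take one that is not equivalent to $Z$.

Choose a compatible successor $X_4$ with no zero column. It is stable by Lemma 2.2(b). The rows of $X_3$ show that each $T_i^4\circ X_4$ is singular, so in the same way we obtain a stable successor $X_5$. By the mirror argument we obtain stable predecessors $X_2$ and $X_1$.

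Apply Step 1 to $X_4,X_5$, and suppose (i) holds. By nondegeneracy at level $4$, each $T_i^4\circ X_4$ has rank $2$. So the $r$ nonzero rows of $ZD$ are proportional to the corresponding rows of $X_3$. Then $r$ rows of $X_3$ are supported in $r$ columns. Stability forces $r=3$ and $D$ invertible, so $X_3$ is equivalent to $Z$. This was excluded.

Hence (ii) holds: $X_5,DZ$ are compatible, with $DZ\ne0$. The mirror argument gives a diagonal $D'$ such that $ZD',X_1$ are compatible, with $ZD'\neq0$. Consequently, consecutive terms of
$$Z,\quad D'X_1,\quad X_2,\quad X_3,\quad X_4,\quad X_5D,\quad Z\tag{7}$$
are compatible.

*Step 3: growth.* Choose $(i_0,j_0)$ in the block with $D_{i_0i_0}\neq0$ and $D'_{j_0j_0}\ne0$. Let $e$ be the idempotent of $J(t)$ at the source of $a_{i_0j_0}$. Substituting the first six matrices of (7) for the arrows defines a linear form $\phi$ on $eJ(t)_6e$.

By stability, for each $i$ some path $f_i=b_{j_0k}c_{ki}$ has nonzero value on $D'X_1,X_2$. Likewise, for each $j$ some path $h_j=b_{jk}c_{ki_0}$ has nonzero value on $X_4,X_5D$. The matrix
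$$\big(\phi(a_{i_0j_0}f_ia_{ij}h_j)\big)_{ij}$$
is then equivalent to $X_3$.

There are only finitely many choices of $i_0,j_0,f_i,h_j$. So two inequivalent matrices $X_3$ lead to the same choices, and their forms $\phi_1,\phi_2$ are linearly independent. Pick $u_1,u_2\in eJ(t)_6e$ with $\phi_a(u_b)=\delta_{ab}$.

The two sequences (7) can be concatenated in any order. The concatenation given by $\epsilon\in\{1,2\}^m$ defines a linear form on $eJ(t)_{6m}e$. This form takes the value $1$ on $u_{\epsilon_1}\cdots u_{\epsilon_m}$ and $0$ on all other words of length $m$ in $u_1,u_2$. So these $2^m$ words are linearly independent. ∎

**Proof of Theorem A.** Conditions 1 and 2 are equivalent by Lemma 4.1(a) and the remarks before it. Condition 1 implies 3, 4 and 5 by §3.

Condition 3 implies 6 by definition. Condition 5 implies 6, because a locally finite $\mathbb N$-graded noetherian algebra has subexponential growth [SZ].

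Suppose condition 4 holds. Calabi–Yau duality identifies $\operatorname{Ext}^2$ between simple modules with the dual of $\operatorname{Ext}^1$. It also shows that $\operatorname{Ext}^3(S_v,S_w)$ has dimension $\delta_{vw}$ and is spanned by products of classes in $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$, and that higher groups vanish. The relations are quadratic, so the minimal resolutions have the form (1). This gives 6.

Condition 6 implies 2 by Proposition 4.2, which completes the equivalences. That proposition also shows that the complement of $U$ is the union of the closures of the basic sets. These closures are distinct by Lemma 4.1(b). The last assertion follows from Proposition 2.1. ∎

## 5. The commutative locus

**Proof of Theorem B.**

*Smoothness and irreducibility.* By Lemma 3.1(b), $\mathcal Q=\mathcal O_U^6/\langle p_1,p_2\rangle$ is a vector bundle of rank $4$. The scheme $U_c$ is the zero scheme of its section $\bar p_3$.

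Varying $T^0_3$ moves $p_3$ in every direction of the five-dimensional tangent space to the cone over $P$. At a point of $U_c$, this space does not contain $\langle p_1,p_2\rangle$, again by Lemma 3.1(b). So $\bar p_3$ is transverse to the zero section, and $U_c$ is smooth of codimension $4$.

On $U_c$, the point $p_3$ is the third intersection of the line $p_1p_2$ with $P$. Thus $U_c$ is open in a torus bundle over an open set of pairs $(T_1^0,T_2^0)$. It is nonempty by the argument below, and hence irreducible.

*The surface $Y=Y_0$.* Let $t\in U_c$. Suppose $Y$ is singular at $\pi(X)$ with $X$ stable. By (3),
$$\pi(X^\dagger)\in\Sigma_0\cap P=\{p_1,p_2,p_3\}.$$
So $X^\dagger$ is equivalent to some $T^0_k$, and $\operatorname{rank}(T_k^0\circ X)\le1$. This contradicts Lemma 3.1(a). Hence $\operatorname{Sing}Y=Y\cap\operatorname{Sing}P$.

The singular line $\ell$ with coordinates $x_1,y_1$ consists of the images of block matrices $(1)\oplus X'$. On it, $\lambda_k=t_{11k}\det(T'_k\circ X')$, where $T_k'$ is the complementary block of $T^0_k$. If no $t_{11k}$ vanishes, then $Y\cap\ell$ is empty by (2′). If, say, $t_{111}=0$, then $\lambda_1|_\ell=0$ and $\lambda_2|_\ell\neq0$, so $Y\cap\ell$ is one point.

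The other eight lines are treated in the same way. So $Y$ has isolated singularities and is normal. It is smooth exactly when all $t_{ijk}\ne0$.

*Marked cubic surfaces give points of $U_c$.* With $l$ the class of a line in $\mathbb P^2$ and $l_1,\dots,l_6$ the exceptional curves, the classes $E_v$ in (F2) are, level by level,
$$0,\ \ -2l+\textstyle\sum_{a=1}^6l_a,\ \ -l+l_1+l_2+l_3;\qquad l_1,\ l_2,\ l_3;\qquad l-l_4,\ l-l_5,\ l-l_6.$$
They generate the Picard lattice. For $v\ne w$ with level difference $m\in\{0,1,2\}$, they satisfy
$$-K\cdot(E_w-E_v)=m,\qquad(E_w-E_v)^2=m-2.\tag{8}$$

So the arrows vanish on lines, and the lines of two arrows with a common source or target are disjoint. The matrices $(a_{ij})$ and $(b_{jk})$ are therefore stable everywhere. The first one defines a map from the surface to $Y_0$, under which $\mathcal O(1)$ pulls back to $\sum_j E_{j,1}-\sum_i E_{i,0}=-K$. This map is finite, so $\dim Y_0=2$. Since $t\in U$ by (F2) and Theorem A, we get $t\in U_c$.

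*The converse.* Let $t\in U_c$ have no zero coordinate. Then $Y_0\cong Y_1$ is a smooth cubic surface contained in $P^{sm}$. It carries the bundles $L_v$, normalized by $L_{1,0}=\mathcal O$.

Each arrow $a_{ij}$ or $b_{jk}$ vanishes on a linear section $\{x_a=y_b=0\}$, which is a line. Lines with a common source or target are disjoint, by stability. This gives (8) for the $L_v$ when $m=0,1$.

For fixed $i,k$, the three sections $a_{ij}b_{jk}$ have no common zero. So the sum of the lines of $a_{ij}$ and $b_{jk}$ is nef, and these two lines have intersection number $1$. This gives (8) for $m=2$.

The $L_v$ and the $E_v$ therefore have the same Gram matrix. The $E_v$ generate a unimodular lattice of rank $7$, and $\operatorname{Pic}Y$ has rank $7$. So $E_v\mapsto L_v$ extends to an isometry onto $\operatorname{Pic}Y$. It preserves $K$ by (8). It is thus a marking, and its potential is $t$. ∎

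## 6. Decuples and the blow-up

**Proof of Theorem C.** The blow-up $\tilde U$ of the zero scheme of the regular section $\bar p_3$ parametrizes lines in $\mathcal Q$ containing $\bar p_3$. Taking annihilators gives
$$\tilde U=\{(t,\Pi):t\in U,\ \Pi\subset\Lambda_0(t)\text{ a plane}\}.$$
The family of plane cubics is $\Pi\cap P$. These are curves by Lemma 3.1 and Theorem B.

*Framings.* Let $f\colon C\to B$ be a family of admissible decuples. A *framing* consists of generators $a_{ij},b_{jk}$ of the line bundles $f_*(L_v^{-1}L_w)$ for adjacent levels, together with generators $(t_{ijk})_j$ of the kernels of
$$\mathcal O_B^3\xrightarrow{(a_{ij}b_{jk})_j}f_*(L_{i,0}^{-1}L_{k,2}).$$

On a fibre, each arrow vanishes at one point. By admissibility, arrows with a common source or target vanish at different points. Hence $(a_{ij})$ and $(b_{jk})$ are stable everywhere. Also, the three degree two divisors of the $a_{ij}b_{jk}$ cannot all coincide. So the displayed maps are surjective, and their kernels are line bundles.

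Framings therefore form a $G$-torsor, and changing the framing acts on $t$ by the action of §1, up to inverting the parameters $\alpha,\beta$. It suffices to identify the stack of framed decuples with $\tilde U^{sm}$ over $U$. Such an identification is automatically equivariant, because $\tilde U\to U$ is birational.

*From framed decuples to $\tilde U^{sm}$.* By (F1), Proposition 2.1 and Theorem A, $t$ lies in $U$. The six permutation monomials in the $a_{ij}$ are sections, with no common zero, of the degree three bundle $\mathcal N=\bigotimes_i(L_{i,1}\otimes L_{i,0}^{-1})$.

On each fibre they span $H^0(\mathcal N)$. Otherwise they would lie in a base-point-free pencil, in which sections with a common zero are proportional. Each $x_a$ shares a factor with each $y_b$, so all six would be proportional. This is impossible, since they have no common zero.

Thus these sections embed $C$ as a family of cubics in a family of planes $\Pi\subset\mathbb P^5_B$. The columns of $(b_{jk})$ vanish nowhere, so the $\lambda_k$ vanish on $C$, and hence on $\Pi$.

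No fibre of $\Pi$ lies in $P$. Otherwise unique factorization would make some $x_a$ proportional to some $y_b$, say $x_1$ to $y_1$. Then $a_{22}$ would have the same zero as $a_{23}$ or $a_{32}$, contradicting admissibility.

So $C\subset\Pi\cap P$ is an inclusion of flat families of plane cubics, and therefore an equality. We have obtained $(t,\Pi)\in\tilde U^{sm}(B)$.

*From $\tilde U^{sm}$ to framed decuples.* Given $(t,\Pi)\in\tilde U^{sm}(B)$, the smooth family $C=\Pi\cap P$ lies in $P^{sm}\times B$. The principal bundle of stable matrices supplies the bundles at levels $0$ and $1$, with $L_{1,0}=\mathcal O$, and the maps $a_{ij}$. As in Lemma 3.2, the cokernel of $T^0_k\circ(a_{ij})$ supplies $L_{k,2}$ and the maps $b_{jk}$.

Apply Lemma 3.3 on each fibre. Part (c) and Riemann–Roch show that the degrees are $0,1,2$ and that the arrows are generators. Part (b) gives admissibility. The vectors $(t_{ijk})_j$ vanish nowhere, so they generate the kernels. We obtain a framed decuple.

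The two constructions commute with base change and are mutually inverse. Indeed, for any framed decuple, the map $C\to P^{sm}$ determines the data at levels $0$ and $1$ up to unique isomorphism. The surjection $(b_{jk})_j$ then identifies $L_{k,2}$ with the cokernel above. This proves $\mathcal E\cong[\tilde U^{sm}/G]$, with $\mathscr A$ the blow-down.

*The exceptional divisor.* Over $U_c$, both $\mathcal N_0$ and $\mathcal N_1$ are restrictions of $\omega_Y^{-1}$. So $\mathfrak q=\mathcal N_1\otimes\mathcal N_0^{-1}$ is trivial there. The exceptional divisor meets $\tilde U^{sm}$ by Theorem B and Bertini's theorem.

The locus where $\mathfrak q$ is trivial is a proper closed subset of $\mathcal E$. It is irreducible, because the condition determines $L_{3,2}$ from the remaining data, which vary in an irreducible family. It therefore equals the exceptional divisor.

*The polynomial $\Delta$.* The discriminant of the ternary cubic $F|_\Pi$ is a form of degree $12$ in the Plücker coordinates of $\Pi$. Evaluate it on the Plücker coordinates of $\Lambda_n$. Up to sign, these are the maximal minors of the $3\times6$ coefficient matrix of $\lambda_1,\lambda_2,\lambda_3$, and they have degree $9$ in $t$. We get a polynomial $\Delta_n$ of degree $108$, with $\Delta_n(t)\neq0$ exactly when $Y_n$ is a smooth plane cubic. Put $\Delta=\Delta_0$.

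On $U$ we have $Y_0\cong Y_1\cong Y_2$. The complement of $U$ has codimension $2$, so the three hypersurfaces $\{\Delta_n=0\}$ coincide on all of $\mathbb A^{27}$.

Moreover, $\Delta_n$ vanishes on every basic set of level $n$. In cases (D1) and (D2), the formula for $\lambda_k$ on a singular line in §5 shows that $Y_n$ meets $\operatorname{Sing}P$. In case (D3), $Y_n$ contains $\pi(Z)$, and $\lambda_1=0$ is tangent to $P$ there.

So $\{\Delta\ne0\}$ is contained in $U$, and it is exactly the complement of the exceptional divisor in $\tilde U^{sm}$.

Finally, $\Delta$ is a semi-invariant, since its zero set is invariant under the connected group $G$. The stabilizer of a point of $\{\Delta\neq0\}$ is the automorphism group of a decuple, which is an extension of a finite group by $\mathbb G_m^8$. All orbits in this affine variety thus have the same dimension, so they are closed in it and the quotient is geometric. By the construction of the GIT quotient, it is the affine open subset of $\overline M_\chi$ defined by $\Delta$. ∎
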